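\documentclass{iopart}
\usepackage{iopams}

\begin{document}

\title[Shared Test Masses in a Triangular Detector]
{Shared Test Masses and the Inertial Limit of a Triangular Gravitational Wave Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple Michelson interferometer, one of two geometries under study for the Einstein Telescope, is known to match the sensitivity of right-angled interferometers that occupy the same length of tunnel. That comparison treats every mirror as a separate test mass. In this article we let mirrors of different arms share a suspended body, at fixed total mass, arm length and light power. One such mounting is exactly equivalent to making all mirrors $16/9$ times heavier and keeps the full veto power of the null-stream. A second is equivalent to a factor $8/3$. A third lowers the power of force noise, such as pendulum thermal noise, by $32/9$, a gain of $1.89$ in amplitude. Each factor is shown to be optimal under a stated requirement. In particular, we derive a sharp limit for all planar interferometric detectors with test masses of total mass $M$ on a site of perimeter $P$: their sensitivity in force noise is at most that of a moment of inertia $MP^2/27$, for every waveform, direction and polarisation. Only the equilateral triangle reaches this limit.
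\end{abstract}

\pacs{04.80.Nn, 07.60.Ly, 95.55.Ym}

\section{Introduction}

The Einstein Telescope (ET) is to be built either as one triangle with 10\,km sides or as two {\sf L}-shaped detectors with 15\,km arms~\cite{Branchesi,Report}. The triangle goes back to Winkler, R\"udiger and collaborators~\cite{MPQ}. Freise \etal~\cite{Freise} showed that its three Michelson interferometers measure both polarisations, tolerate the loss of one instrument and provide a null-stream. They found its sensitivity to be within 6\% of that of four right-angled Michelsons in tunnels of the same total length, and argued that it is the minimal geometry with these features. With optimal weighting of the outputs the two sensitivities are equal~\cite{Sathya,Harms}. At equal noise per interferometer, the 15\,km option is better by a factor $\sqrt2$ in amplitude.

These comparisons give each mirror its own suspension. This matters at low frequencies, where suspension thermal noise and quantum noise are among the leading contributions to the ET noise budget~\cite{Dupletsa} and where both depend on the test mass. A mirror of a two-mirror cavity is observed along one direction, whereas a gravitational wave moves it in two. Part of the suspended mass is therefore unused.

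The idea of letting one body serve two arms is old. Weiss's antenna had a single central mass~\cite{Weiss}, one proof mass per spacecraft has been studied for LISA~\cite{Gerardi}, and the interferometers of DECIGO share their arm cavities~\cite{Ishikawa}. It is also known that correlated noise can help co-located detectors~\cite{Wong}. Harms~\cite{Harms} has recently pointed out that the triangle benefits from positive correlations, while those produced by the environment are mostly negative. One of the designs below produces a positive correlation mechanically.

This article determines how much can be gained by sharing test masses. Section~\ref{sec:terms} introduces the \emph{mounting} of a detector and a figure of merit. In Section~\ref{sec:shared} we describe three mountings of the triple Michelson. The first and third adapt the ideas of~\cite{Weiss} and~\cite{Gerardi}. The second, and the proofs that all three are optimal, are new to our knowledge. Section~\ref{sec:limit} gives a limit that holds for every planar geometry and topology, and so turns the minimality argument of~\cite{Freise} into an exact statement. Section~\ref{sec:compare} compares the results with other designs and lists their costs, and Section~\ref{sec:summary} gives a summary and outlook. The derivations are collected in the appendices.

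\section{Detector Mounting and Effective Inertia}\label{sec:terms}

We work in linear response, at frequencies $f=\Omega/2\pi$ well above the pendulum resonances and well below $c/L$, with $L$ the arm length. The test masses are then free bodies, of mass $m_i$ and horizontal position $\mathbf x_i$, and a wave displaces them by $\frac12\mathbf h\,\mathbf x_i$. The horizontal part of $\mathbf h$ is the sum of a multiple of the identity and a traceless part, whose components we call $h_+$ and $h_\times$. For a wave from overhead these are the usual polarisation amplitudes. We write $|h|^2=|\tilde h_+|^2+|\tilde h_\times|^2$ for their Fourier transforms. All spectra are single-sided.

Freise \etal\ classify detectors by geometry, topology and configuration. We need three further terms.
\begin{itemize}
\item \emph{Mounting}: This specifies which mirrors belong to the same rigid body, and the mass of each body. In the mountings considered here the beam axes pass through the centres of mass, so that rotations of the bodies do not change the arm lengths.
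\item \emph{Force noise}: This is noise that displaces the bodies independently, with spectral density $\sigma(f)/m_i$ in each horizontal direction. Pendulum thermal noise is of this kind, with $\sigma=4k_B\Theta\omega_0^2\phi/\Omega^5$ for temperature $\Theta$, resonance frequency $\omega_0$ and loss angle $\phi$~\cite{Saulson}. Its dependence on mass is realised, for example, by keeping the fibres identical and their number proportional to the load. The standard quantum limit (SQL) corresponds to $\sigma=2\hbar/\Omega^2$, see \ref{app:sql}.
\item \emph{Effective inertia}: This is the quantity $\mathcal I$, with the dimension of a moment of inertia, that gives the optimal signal-to-noise ratio (SNR) in force noise,
\begin{equation}\label{eq:def}
{\rm SNR}^2=\int_0^\infty \mathcal I\,\frac{|h|^2}{\sigma}\,\rmd f .
\end{equation}
In general it depends on the polarisation. By its \emph{mean} we denote the average over $+$ and $\times$.
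\end{itemize}

Suppose that a detector measures a set of lengths $R\mathbf u$, where $\mathbf u$ lists the displacements of the bodies, and let $\mathbf M$ be the mass matrix. The force noise of these lengths has the spectral matrix $\sigma W$, and a signal $\mathbf s$ in them gives
\begin{equation}\label{eq:W}
\mathcal I\,|h|^2=4\,\mathbf s^\dagger W^{-1}\mathbf s ,\qquad W=R\,\mathbf M^{-1}R^{\rm T},
\end{equation}
with the inverse taken on the range of $W$. The same matrix $W$ governs the response to radiation pressure.

\section{Advantages of Shared Test Masses}\label{sec:shared}

\subsection{Sensitivity to Both Polarisations}

Number the corners of the triangle by $j$ modulo 3. The Michelson at corner $j$ has one arm cavity $p_j$ directed towards corner $j+1$ and another, $q_j$, towards corner $j-1$. We use the same symbols for their changes in length, and define the differential and common modes
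\begin{equation}
d_j=\frac{p_j-q_j}{\sqrt2},\qquad c_j=\frac{p_j+q_j}{\sqrt2}.
\end{equation}
Only the $d_j$ are read out. Corner $j$ contains four mirrors: the input mirrors $I^p$ and $I^q$ of $p_j$ and $q_j$, the end mirror $E^p$ of $p_{j-1}$, and the end mirror $E^q$ of $q_{j+1}$. We fix the total mass at $M=12m$ and compare four mountings.
\begin{itemize}
\item \emph{Separate}: Every mirror is a body of mass $m$, as in~\cite{Freise}.
\item \emph{Paired}: The two input mirrors are faces of one body. This body and the two end mirrors each have mass $4m/3$.
\item \emph{Interleaved}: One body of mass $2m$ carries $I^p$ and $E^p$, and another carries $I^q$ and $E^q$. The $p$ cavities and the $q$ cavities then form two mechanically independent triangles, and each Michelson compares a side of one with a side of the other.
\item \emph{Merged}: All four mirrors belong to one body of mass $4m$. The two cavities in each tunnel are then coaxial.
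\end{itemize}

The signal lies in the plane $d_1+d_2+d_3=0$, which is spanned by two orthonormal signal channels. The sum of the outputs is the null-stream. On the signal plane, $W$ is a multiple of the identity for all four mountings. We write this multiple as $2/m_{\rm eff}$, so that $m_{\rm eff}=m$ for separate mirrors. As shown in \ref{app:response}, for every polarisation
\begin{equation}\label{eq:Itri}
\mathcal I=\frac98\,m_{\rm eff}L^2 ,
\end{equation}
with the values of $m_{\rm eff}$ given in Table~\ref{tab:main}.

\begin{table}[ht]
\caption{Four mountings of the triple Michelson with the same total mass $M=12m$. The gain refers to the amplitude SNR in force noise. The last two columns indicate a complete veto (Section~\ref{sec:veto}) and common-mode rejection (Section~\ref{sec:cmr}).}\label{tab:main}
\begin{tabular}{lcccccc}
\br
Mounting & Bodies & $m_{\rm eff}/m$ & $\mathcal I/ML^2$ & Gain & Veto & Rejection\\
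\mr
Separate & 12 & $1$ & $3/32$ & $1$ & yes & yes\\
Paired & 9 & $16/9$ & $1/6$ & $1.33$ & yes & yes\\
Interleaved & 6 & $8/3$ & $1/4$ & $1.63$ & no & yes\\
Merged & 3 & $32/9$ & $1/3$ & $1.89$ & no & no\\
\br
\end{tabular}
\end{table}

The gain of the interleaved mounting has two sources. A factor 2 comes from the heavier bodies. A factor $4/3$ arises because each body enters two outputs with the same sign, along directions $60^\circ$ apart. The outputs thus have the correlation coefficient $+1/4$, which moves noise from the signal channels into the null-stream.

\subsection{Null-Stream and Redundancy}\label{sec:veto}

The mounting does not affect the signal. The sum of the outputs therefore remains a null-stream, it still registers any disturbance confined to one output, and any two Michelsons still measure both polarisations.

What can change is the response to a disturbance of a test mass. We say that a mounting has a \emph{complete veto} if every displacement of a single body that changes some $d_j$ also changes $d_1+d_2+d_3$. The separate and paired mountings have this property, because each body affects only one output. In the interleaved mounting, a displacement at an angle $\psi$ to the bisector of the corner enters the null-stream in proportion to $\cos\psi$, so that one direction is missed. In the merged mounting the null-stream does not respond to the bodies at all.

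This trade-off cannot be avoided. In \ref{app:opt} we prove the following.

\emph{Every mounting of the triple Michelson with a complete veto, whatever its masses, has a mean effective inertia of at most $ML^2/6$.}

The paired mounting reaches this value in both polarisations.

\subsection{Common-Mode Rejection}\label{sec:cmr}

Fluctuations of the laser power push on both arms of a Michelson. We say that a mounting has \emph{common-mode rejection} if such forces do not drive any $d_j$. This holds for the paired and interleaved mountings, and it leads to a statement that goes well beyond force noise (\ref{app:response}).

\emph{For three identical Michelsons with balanced arms, the signal channels of the paired and interleaved mountings have exactly the same response and the same force, quantum and mirror-surface noise as those of the conventional detector with twelve mirrors of mass $16m/9$ and $8m/3$, respectively.}

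This holds at every frequency of our approximation and for any linear readout, including detuned signal recycling and frequency-dependent squeezing~\cite{Kimble}. We assume only that the noise of each reflecting surface relative to its body is independent and unchanged. The SQL is lowered by the gains in Table~\ref{tab:main}, while shot noise and coating noise are not altered.

Again the result cannot be improved (\ref{app:opt}).

\emph{Among mountings with the threefold symmetry of the triangle and common-mode rejection, the largest effective inertia is $ML^2/4$, and it is reached only by the interleaved mounting.}

\section{The Inertial Limit of a Detector Site}\label{sec:limit}

We now drop all assumptions about geometry and topology. Consider any finite number of bodies in a plane, with total mass $M$, observed by any linear optical system. Let $P$ and $A$ be the perimeter and area of their convex hull, which we call the \emph{site}. We require only that the outputs are blind to a common translation, rotation or dilation of the bodies. The first two change no distances. A dilation acts on the light like a change of the laser frequency, so that the third condition holds for all outputs that cancel laser frequency noise.

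Let $I_1$ and $I_2$ be the principal second moments of the mass distribution about its centre of mass. The central result of this article, proved in \ref{app:limit} and \ref{app:geometry}, is the following.

\emph{For every polarisation and every frequency,}
\begin{equation}\label{eq:limit}
\mathcal I\;\le\;\frac{4I_1I_2}{I_1+I_2}\;\le\;M\,\min\left(\frac{P^2}{27},\,\frac{4A}{3\sqrt3}\right).
\end{equation}
\emph{For $A>0$, the second inequality is an equality only if the mass is divided equally among the corners of an equilateral triangle.}

For a triangle of side $L$ the right-hand side equals $ML^2/3$, which is the value of the merged mounting. By (\ref{eq:def}), this detector therefore has at least the SNR in force noise of any other planar detector with the same mass and site perimeter, or the same mass and site area. The comparison holds wave by wave, and hence for every source population. The conventional triple Michelson reaches $9/32$ of the limit.

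Sloping arms or a perfect frequency reference do not remove the limit. For waves from overhead, (\ref{eq:limit}) then still holds for at least one polarisation, with the site taken in plan view.

The limit can also be expressed through the tunnel length $T$, which is the measure of cost used in~\cite{Freise}. We call a connected tunnel system \emph{closed} if it remains connected when any one tunnel is cut. Such a system has $P\le T$, so that for every polarisation
\begin{equation}\label{eq:tunnel}
\mathcal I\le\frac{MT^2}{27}.
\end{equation}
A single {\sf L} exceeds this value in one polarisation, for which $\mathcal I=MT^2/16$, but it is blind to the other. More generally, consider any collection of separate, optically independent tunnel systems of total length $T$, each of which is closed or has tunnels along at most two directions. Then (\ref{eq:tunnel}) holds for at least one polarisation. This covers all layouts made of independent {\sf L}-shaped or {\sf V}-shaped detectors.

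Finally, the same mathematics describes noise that moves all mirrors of a station together, such as Newtonian noise of long wavelength. If this noise is isotropic, equal and independent at $n$ stations, we may treat each station as a body of unit mass. Then $\mathcal I\le nP^2/27$. The triple Michelson attains this bound with any mounting, with $\mathcal I=L^2$ for three stations. The right-angled alternative of~\cite{Freise}, with six independent stations, reaches only $9L^2/16$. In this precise sense the triangle makes the best possible use of its stations and of its enclosed area.

\section{Comparison with Other Designs}\label{sec:compare}

Sharing bodies between arms is essential for the gains above. Suppose that every body belongs to just one two-mirror cavity, and that no cavity is longer than $L$. Then the mean effective inertia is at most $ML^2/8$, however the cavities are oriented, shared between interferometers or read out (\ref{app:opt}). The paired, interleaved and merged mountings exceed this ceiling by the factors $4/3$, $2$ and $8/3$.

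For a comparison with the present ET options we set $L=10$\,km and quote $\mathcal I$ in units of $mL^2$. The conventional triangle has $9/8$. Two 15\,km detectors at $45^\circ$, treated as coplanar and with mirrors of mass $m$, have $9/4$. The paired, interleaved and merged triangles have $2$, $3$ and $4$. In force noise, the last two thus overtake the two-site option with half its tunnel length. That option uses only eight mirrors, however. With the same total mass it would reach $27/8$, and pairing its input mirrors would add a further factor $1.37$. It also keeps its advantages in shot noise and source localisation.

Shared bodies have the following costs.
\begin{itemize}
\item They need two optical faces on one substrate, at a relative angle that cannot be adjusted by the suspension. Their alignment and internal thermal noise require a separate study.
\item They are heavier than the mirrors they replace. If no body may exceed the mass $m$, the paired and interleaved mountings both give $m_{\rm eff}=4m/3$, with nine and six bodies instead of twelve.
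\item The interleaved mounting gives up the separation of about 400\,m that is foreseen between test masses of different interferometers~\cite{Harms}. If Newtonian noise is common to both bodies of a corner, its power in the signal channels is $9/8$ of that for twelve independent mirrors (\ref{app:response}). The paired mounting leaves the end mirrors in place and has no such penalty.
\item The merged mounting couples laser power noise to the outputs, and its coaxial cavities share their mirror surfaces. Its factor $32/9$ refers to force noise alone. It carries over to the SQL only if common-mode radiation pressure is negligible.
\end{itemize}

\section{Summary and Outlook}\label{sec:summary}

We have shown that the sensitivity of the triple Michelson at low frequencies depends strongly on how its mirrors are mounted. At fixed total mass, the effective mirror mass can be raised by $16/9$ with a complete veto, by $8/3$ with common-mode rejection and threefold symmetry, and by $32/9$ without either requirement. All three factors are sharp. The last one is a limit for every planar detector with the same site perimeter or area, and for every closed tunnel system of the same length.

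Two mathematical questions remain open. We have not proved (\ref{eq:tunnel}) for the weaker polarisation of a connected system that is not closed and has tunnels in three or more directions, although (\ref{eq:limit}) applies to it. We have also not classified the asymmetric mountings with common-mode rejection. On the practical side, the gain in total sensitivity will be smaller than the gain in force noise, and must be found from a full noise budget. The paired mounting, which keeps the three interferometers independent, is the natural first candidate for such a study.

\appendix

\section{Response of the four mountings}\label{app:response}

Let $\mathbf e_j$ and $\mathbf e'_j$ be the unit vectors at corner $j$ that point away from corners $j+1$ and $j-1$, so that $\mathbf e_j\cdot\mathbf e'_j=1/2$. A displacement $\mathbf u$ of a mirror at this corner contributes as follows:
\begin{equation}\label{eq:couplings}
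\begin{array}{ll}
I^p:\ \mathbf e_j\cdot\mathbf u\ \ \mbox{to}\ p_j, & \qquad E^p:\ \mathbf e'_j\cdot\mathbf u\ \ \mbox{to}\ p_{j-1},\\
I^q:\ \mathbf e'_j\cdot\mathbf u\ \ \mbox{to}\ q_j, & \qquad E^q:\ \mathbf e_j\cdot\mathbf u\ \ \mbox{to}\ q_{j+1}.
\end{array}
\end{equation}
If $\mathbf e_j$ has the azimuth $\varphi_j$, put $\epsilon_j=\tilde h_+\cos2\varphi_j+\tilde h_\times\sin2\varphi_j$. The trace of $\mathbf h$ cancels in $d_j$, and the signal is $s_j=L(\epsilon_j-\epsilon_{j-1})/(2\sqrt2)$. From $\sum\epsilon_j=0$ and $\sum|\epsilon_j|^2=\frac32|h|^2$ we obtain
\begin{equation}\label{eq:signal}
\sum_j s_j=0,\qquad \sum_j|s_j|^2=\frac9{16}L^2|h|^2 .
\end{equation}
Inserting this in (\ref{eq:W}) gives (\ref{eq:Itri}).

Consider a mounting that is the same at all three corners. Let $w(X,Y)$ be the inverse mass of the body that carries both mirrors $X$ and $Y$, or zero if there is no such body, and let $w(X)=w(X,X)$. Let $C$ be the cyclic shift matrix, with $C_{j,j+1}=1$, and put $S=C+C^{\rm T}$. From (\ref{eq:couplings}), the blocks of $W$ for the six cavities are
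\begin{equation}\label{eq:blocks}
\fl\begin{array}{l}
W_{pp}=[w(I^p)+w(E^p)]\,\mathbf 1+\frac12 w(I^p,E^p)\,S,\\[3pt]
W_{qq}=[w(I^q)+w(E^q)]\,\mathbf 1+\frac12 w(I^q,E^q)\,S,\\[3pt]
W_{pq}=\frac12 w(I^p,I^q)\,\mathbf 1+[w(I^p,E^q)+w(I^q,E^p)]\,C+\frac12 w(E^p,E^q)\,C^{\rm T}.
\end{array}
\end{equation}
In terms of differential and common modes,
\begin{equation}\label{eq:dc}
\begin{array}{l}
W_{dd}=\frac12\left(W_{pp}+W_{qq}-W_{pq}-W_{pq}^{\rm T}\right),\\[3pt]
W_{dc}=\frac12\left(W_{pp}-W_{qq}+W_{pq}-W_{pq}^{\rm T}\right).
\end{array}
\end{equation}
Common-mode rejection means $W_{dc}=0$. With $w$ the inverse mass of one body, we find
\begin{equation}\label{eq:four}
\fl\begin{array}{llll}
\mbox{separate:} & w=1/m, & W_{dd}=2w\,\mathbf 1, & W_{dc}=0,\\[2pt]
\mbox{paired:} & w=3/(4m), & W_{dd}=\frac32w\,\mathbf 1, & W_{dc}=0,\\[2pt]
\mbox{interleaved:} & w=1/(2m), & W_{dd}=w\left(2\cdot\mathbf 1+\frac12S\right), & W_{dc}=0,\\[2pt]
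\mbox{merged:} & w=1/(4m), & W_{dd}=w\left(\frac32\cdot\mathbf 1-\frac34S\right), & W_{dc}=\frac34w\,(C-C^{\rm T}).
\end{array}
\end{equation}
The matrix $S$ equals $-1$ on the signal plane and $2$ on the null direction. The eigenvalues of $W_{dd}$ on the signal plane are therefore $2w$, $\frac32w$, $\frac32w$ and $\frac94w$, which gives Table~\ref{tab:main}. Setting $w=1$ in these values describes a displacement noise that does not depend on mass. If it is common to a whole corner, the merged value applies, and the ratio to independent mirrors is $9/8$.

To prove the equivalence of Section~\ref{sec:cmr}, recall that the linearised optics of a balanced Michelson separates into a common and a differential part. The differential part gives an output $y_j$ and a radiation pressure force $F_j$, conjugate to $d_j$, of the form
\begin{equation}
y_j=G(\Omega)\,d_j+n_j,\qquad F_j=-k(\Omega)\,d_j+F^0_j .
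\end{equation}
Here $G$ is the optical gain and $k$ the optical spring. The noises $n_j$ and $F^0_j$ may be correlated with each other. Their joint spectra are the same for all $j$, and they are uncorrelated for different $j$. The equation of motion is
\begin{equation}
\mathbf d=\mathbf s+\boldsymbol\xi+\boldsymbol\nu-\Omega^{-2}\left(W_{dd}\,\mathbf F+W_{dc}\,\mathbf F_c\right),
\end{equation}
where $\mathbf F_c$ is the common-mode force. The force noise $\boldsymbol\xi$ has the spectral matrix $\sigma W_{dd}$, and that of the mirror-surface noise $\boldsymbol\nu$ is a multiple of the identity.

If $W_{dc}=0$, the common modes drop out. Now apply the constant orthogonal transformation to the two signal channels and the null-stream, as is customary for LISA~\cite{Prince}. It leaves $G$, $k$ and the spectra of $\mathbf n$, $\mathbf F^0$ and $\boldsymbol\nu$ unchanged, and it diagonalises $W_{dd}$. The three channels become uncorrelated, and each signal channel obeys the equations of the conventional detector with $2/m$ replaced by $2/m_{\rm eff}$.

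\section{Optimal mountings}\label{app:opt}

\emph{Complete veto.} We make no assumption of symmetry. Let $\boldsymbol\delta_j$ be the unit vectors in the space of outputs. By (\ref{eq:couplings}), a displacement $\mathbf u$ of one body at corner $j$ gives
\begin{equation}
\sqrt2\,\mathbf d=(\mathbf e_j\cdot\mathbf u)\,\mathbf v+(\mathbf e'_j\cdot\mathbf u)\,\mathbf v' .
\end{equation}
Depending on which mirrors the body carries,
\begin{equation}
\fl\mathbf v\in\{0,\ \boldsymbol\delta_j,\ -\boldsymbol\delta_{j+1},\ \boldsymbol\delta_j-\boldsymbol\delta_{j+1}\},\qquad
\mathbf v'\in\{0,\ -\boldsymbol\delta_j,\ \boldsymbol\delta_{j-1},\ \boldsymbol\delta_{j-1}-\boldsymbol\delta_j\}.
\end{equation}
The two coefficients can be chosen independently. A complete veto therefore requires that the span of $\mathbf v$ and $\mathbf v'$ contains no non-zero vector whose components sum to zero. In particular the span must be one-dimensional. This leaves only a single mirror, or the pair $I^p,I^q$.

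Each body thus belongs to one Michelson, and $W_{dd}$ is diagonal. Since $|\mathbf e_j-\mathbf e'_j|=1$, a body of mass $m_i$ contributes $1/(2m_i)$ in both cases. Michelson $j$ has at least three bodies. If their total mass is $M_j$, the Cauchy--Schwarz inequality gives $(W_{dd})_{jj}\ge9/(2M_j)$. By (\ref{eq:signal}) and symmetry, the mean of $|s_j|^2/|h|^2$ is $3L^2/16$. The mean of $\mathcal I$ is therefore at most
\begin{equation}\label{eq:sixth}
\sum_j4\cdot\frac{3L^2}{16}\cdot\frac{2M_j}{9}=\frac{ML^2}{6}.
\end{equation}
For an opening angle $\zeta$ we have $|\mathbf e-\mathbf e'|=2\sin(\zeta/2)$ instead. The same optimisation shows that pairing then gains the factor $4/[1+\sin(\zeta/2)]^2$, which is $1.37$ for a right angle.

\emph{Common-mode rejection.} The symmetric and antisymmetric parts of $W_{dc}$ must vanish separately. By (\ref{eq:blocks}) and (\ref{eq:dc}), this requires
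\begin{equation}\label{eq:cond}
\fl w(I^p,E^p)=w(I^q,E^q),\qquad w(I^p,E^q)+w(I^q,E^p)=\frac12\,w(E^p,E^q).
\end{equation}
If the two end mirrors shared a body of inverse mass $w$, the left-hand side of the second condition would be $0$, $w$ or $2w$, and could not equal $w/2$. Hence all three terms of that condition vanish.

The only pairs that may still share a body are $(I^p,I^q)$, $(I^p,E^p)$ and $(I^q,E^q)$. By the first condition, the last two occur together and with equal masses, or not at all. If they occur, the first pair cannot, since it would join the end mirrors, and we have the interleaved mounting. If they do not, the veto is complete and (\ref{eq:sixth}) applies. By symmetry, $\mathcal I$ then equals its mean.

\emph{Two-mirror cavities.} Suppose that every body belongs to one cavity only. Cavity $l$ has the length $L_l\le L$, the azimuth $\varphi_l$, the total mass $M_l$ and the reduced mass $\mu_l\le M_l/4$. Even if all cavity lengths are measured perfectly, (\ref{eq:W}) gives $\sum\mu_lL_l^2\cos^22\varphi_l$ for the $+$ polarisation and $\sum\mu_lL_l^2\sin^22\varphi_l$ for the $\times$ polarisation. The mean is at most $ML^2/8$.

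\section{Derivation of the inertial limit}\label{app:limit}

The wave and the force noise both act as external forces on the bodies. At a given frequency, any linear combination of the outputs therefore has the form $\mathbf r^\dagger(\mathbf u+\boldsymbol\xi)+n$. Here $\mathbf u$ is the free displacement due to the wave, $\boldsymbol\xi$ has the spectral matrix $\sigma\mathbf M^{-1}$, and all other noise $n$ is uncorrelated with $\boldsymbol\xi$. By assumption, $\mathbf r^\dagger\mathbf v=0$ for every combination $\mathbf v$ of translations, rotations and dilations. The Cauchy--Schwarz inequality gives
\begin{equation}
|\mathbf r^\dagger\mathbf u|^2\le\left(\mathbf r^\dagger\mathbf M^{-1}\mathbf r\right)\,(\mathbf u-\mathbf v)^\dagger\mathbf M\,(\mathbf u-\mathbf v).
\end{equation}
The noise of the combination is at least $\sigma\,\mathbf r^\dagger\mathbf M^{-1}\mathbf r$, and so
\begin{equation}\label{eq:cs}
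\mathcal I\,|h|^2\le4\min_{\mathbf v}\,(\mathbf u-\mathbf v)^\dagger\mathbf M\,(\mathbf u-\mathbf v).
\end{equation}

First take real amplitudes, and write the positions as complex numbers $z_i$. The trace of $\mathbf h$ is a dilation. The traceless part gives $2u_i=\eta\bar z_i$ with $\eta=h_++\rmi h_\times$. The motions $\mathbf v$ are the maps $z\mapsto\beta+\gamma z$ with complex $\beta$ and $\gamma$. The right-hand side of (\ref{eq:cs}) is therefore $|\eta|^2I_*$, where
\begin{equation}\label{eq:Istar}
I_*=\min_{\beta,\gamma}\sum_im_i\,|\bar z_i-\beta-\gamma z_i|^2 .
\end{equation}
The minimum in (\ref{eq:cs}) is a real quadratic form in $h_+$ and $h_\times$, so the result $\mathcal I\le I_*$ extends to complex Fourier amplitudes.

Place the origin at the centre of mass, and put $I=\sum m_i|z_i|^2=I_1+I_2$ and $Q=\sum m_iz_i^2$, with $|Q|=|I_1-I_2|$. The minimum in (\ref{eq:Istar}) is reached at $\beta=0$ and $\gamma=\bar Q/I$, and equals
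\begin{equation}
I_*=I-\frac{|Q|^2}{I}=\frac{4I_1I_2}{I_1+I_2}.
\end{equation}
This is the first inequality in (\ref{eq:limit}).

For the polarisation $\eta$, the optimal motion is $z\mapsto\eta\bar Qz/I$. We can choose $\eta$ such that $\eta\bar Q$ is imaginary, and this motion is then a pure rotation about the vertical. For that polarisation and a wave from overhead, the argument needs neither blindness to dilations nor equal heights of the bodies.

\emph{Tunnel length.} By the Cauchy--Crofton formula~\cite{Santalo}, the length of a finite union of segments is half the integral, over all lines, of the number of intersections. The perimeter of a convex set is the measure of the lines that meet it. Almost every line through the site has bodies on both sides. It therefore crosses a connected tunnel system at least once, and a closed one at least twice. A connected system of length $T$ thus has $P\le2T$, and a closed one has $P\le T$. This proves (\ref{eq:tunnel}).

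For independent systems the values of $\mathcal I$ add. Every system other than the longest has a length of at most $T/2$, and hence $P\le T$. The same holds for the longest if it is closed. If instead its tunnels have at most two directions, choose a polarisation that stretches both equally. This changes its optical paths like a dilation and gives no signal. In either case, summing (\ref{eq:limit}) over the contributing systems gives (\ref{eq:tunnel}).

\section{The extremal property of the triangle}\label{app:geometry}

We prove the second inequality in (\ref{eq:limit}). If the bodies are collinear then $I_*=0$, so we assume $A>0$. Take the ellipse of least area that contains the site, and use its centre and axes as coordinates. Let $a\ge b$ be its semi-axes, and put
\begin{equation}
t=\frac{a-b}{a+b},\qquad H=\frac{2ab}{a+b}=\frac{a+b}{2}\,(1-t^2).
\end{equation}
Every point $z=x+\rmi y$ of the ellipse satisfies
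\begin{equation}
|\bar z-tz|^2=H^2\left(\frac{x^2}{a^2}+\frac{y^2}{b^2}\right)\le H^2 .
\end{equation}
Choosing $\beta=0$ and $\gamma=t$ in (\ref{eq:Istar}) gives $I_*\le MH^2$. It remains to show that
\begin{equation}\label{eq:goal}
H^2\le\frac{4A}{3\sqrt3}\qquad\mbox{and}\qquad H\le\frac{P}{3\sqrt3}.
\end{equation}
The first inequality follows from the known extremal volume ratio of the simplex~\cite{Barthe}, and the second is known for $a=b$~\cite{Schmuck}. We give a direct proof of both for an arbitrary ellipse.

Scale the axes so that the ellipse becomes the unit disc. John's theorem~\cite{John} states that there are finitely many points $\mathbf v_k$ of the site on the unit circle, and weights $\lambda_k>0$, such that
\begin{equation}
\sum_k\lambda_k\mathbf v_k=0,\qquad\sum_k\lambda_k\mathbf v_k\mathbf v_k^{\rm T}=\mathbf 1 .
\end{equation}
In particular $\sum\lambda_k=2$. These points divide the circle into arcs $[\theta_k-\chi_k,\theta_k+\chi_k]$ with $\sum\chi_k=\pi$. The projections $\tau_l$ of the $\mathbf v_l$ onto the direction $\theta_k$ all lie in $[-1,\cos\chi_k]$. Hence
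\begin{equation}
0\ge\sum_l\lambda_l(\tau_l+1)(\tau_l-\cos\chi_k)=1-2\cos\chi_k ,
\end{equation}
so that $\chi_k\le\pi/3$. We now undo the scaling. The site contains the polygon spanned by these points, and has at least its area and its perimeter.

\emph{Area.} Since the sine is concave, $\sin2\chi\ge g\chi$ for $0\le\chi\le\pi/3$, with $g=3\sqrt3/(2\pi)<1$. Therefore
\begin{equation}
A\ge\frac{ab}2\sum_k\sin2\chi_k\ge\frac{3\sqrt3}{4}\,ab\ge\frac{3\sqrt3}{4}\,H^2 .
\end{equation}

\emph{Perimeter.} Side $k$ of the polygon has the length
\begin{equation}\label{eq:side}
\fl2\sin\chi_k\sqrt{a^2\sin^2\theta_k+b^2\cos^2\theta_k}\;\ge\;(a+b)\sin\chi_k\,(1-t\cos2\theta_k),
\end{equation}
because the square root is at least $a\sin^2\theta_k+b\cos^2\theta_k$. We also have
\begin{equation}
\fl\sum_k2\sin\chi_k\cos\chi_k\cos2\theta_k=\frac12\sum_k\left[\sin2(\theta_k+\chi_k)-\sin2(\theta_k-\chi_k)\right]=0,
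\end{equation}
since the arcs join up. Sum (\ref{eq:side}) over $k$ and add $(a+b)\,t(1-t)$ times this identity. With $r_k=2\cos\chi_k-1\in[0,1]$ we obtain
\begin{eqnarray}
P&\ge(a+b)\sum_k\sin\chi_k\left\{1-t\,[t-(1-t)r_k]\cos2\theta_k\right\}\nonumber\\
&\ge(a+b)\sum_k\sin\chi_k\left\{1-t\,|t-(1-t)r_k|\right\}.\label{eq:Psum}
\end{eqnarray}
Two elementary estimates complete the proof. The first is that, for $0\le t,r\le1$,
\begin{equation}\label{eq:est1}
1-t\,|t-(1-t)r|\ge(1-t^2)\left(1-\frac r8\right).
\end{equation}
If $t\ge(1-t)r$, the left-hand side is at least $1-t^2$. Otherwise the difference of the two sides is
\begin{equation}
2t^2-tr+\frac r8+\frac78t^2r\;\ge\;2\left(t-\frac r4\right)^2\ge0 .
\end{equation}
For the second, regard $\sin\chi/\chi$ as a function of $r=2\cos\chi-1$. It equals $g$ at $r=0$. Its derivative is $(1-\chi\cot\chi)/(2\chi^2)$, which is at least $1/6$ because $\chi\cot\chi\le1-\chi^2/3$. Hence
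\begin{equation}\label{eq:est2}
\frac{\sin\chi}{\chi}\left(1-\frac r8\right)\ge\left(g+\frac r6\right)\left(1-\frac r8\right)\ge g+\frac r{48}.
\end{equation}
Inserting (\ref{eq:est1}) and (\ref{eq:est2}) in (\ref{eq:Psum}) gives
\begin{equation}
P\ge(a+b)(1-t^2)\,g\sum_k\chi_k=3\sqrt3\,H ,
\end{equation}
which proves (\ref{eq:goal}).

\emph{Equality.} In either bound, equality requires that all $\chi_k=\pi/3$ and that the site coincides with the polygon, which is then a triangle. It also requires $a=b$. For the area this follows from $H^2=ab$. For the perimeter it follows from (\ref{eq:side}), which is strict for $a>b$ unless $\theta_k$ is a multiple of $\pi/2$; this cannot hold for three angles $2\pi/3$ apart. The triangle is thus equilateral. Finally, $I_*=MH^2$ requires that all mass lies on the circumscribed circle, that is at the corners, and that the centre of mass is at its centre. The three corners then carry equal masses.

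\section{The standard quantum limit}\label{app:sql}

The SQL applies to position measurements whose imprecision and back-action are uncorrelated~\cite{BK}. Let their real spectral matrices for the measured lengths be $S_Z$ and $S_F$. They obey the uncertainty relation $S_F\ge\hbar^2S_Z^{-1}$. With $V=\hbar W/\Omega^2$, the total noise satisfies
\begin{equation}
\fl S_Z+\frac{WS_FW}{\Omega^4}\;\ge\;S_Z+VS_Z^{-1}V\;=\;2V+(S_Z-V)S_Z^{-1}(S_Z-V)\;\ge\;\frac{2\hbar}{\Omega^2}\,W .
\end{equation}
This is force noise with $\sigma=2\hbar/\Omega^2$. For a right-angled Michelson with four mirrors of mass $m$ it gives the familiar strain spectrum $8\hbar/(m\Omega^2L^2)$~\cite{Kimble}. Equations (\ref{eq:limit}) and (\ref{eq:tunnel}) therefore also bound the SQL of an arbitrary detector. Readouts that exploit correlations can beat the SQL, but they remain subject to these bounds through their thermal force noise.

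\section*{References}
\begin{thebibliography}{99}
\bibitem{Branchesi} Branchesi M \etal\ 2023 Science with the Einstein Telescope: a comparison of different designs {\it J. Cosmol. Astropart. Phys.} JCAP07(2023)068
\bibitem{Report} Buonanno A \etal\ 2026 The science chapter of the Einstein Telescope geometry comparison report, arXiv:2611.30570
\bibitem{MPQ} Winkler W \etal\ 1985 Report of the Max-Planck-Institut f\"ur Quantenoptik, as cited in~\cite{Freise}
\bibitem{Freise} Freise A, Chelkowski S, Hild S, Del Pozzo W, Perreca A and Vecchio A 2009 {\it Class. Quantum Grav.} {\bf 26} 085012, arXiv:0804.1036
\bibitem{Sathya} Sathyaprakash B \etal\ 2012 Scientific objectives of Einstein Telescope, arXiv:1206.0331
\bibitem{Harms} Harms J 2026 Correlated and coincident noise in Einstein Telescope's triangular configuration, arXiv:2608.22401
\bibitem{Dupletsa} Dupletsa U \etal\ 2026 Assessing the impact of instrumental requirements on the scientific performance of the Einstein Telescope, arXiv:2607.27311
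\bibitem{Weiss} Weiss R 1972 Electromagnetically coupled broadband gravitational antenna {\it Quarterly Progress Report} 105, MIT Research Laboratory of Electronics
\bibitem{Gerardi} Gerardi D \etal\ 2009 Advanced drag-free concepts for future space-based interferometers: acceleration noise performance, arXiv:0910.0758
\bibitem{Ishikawa} Ishikawa T \etal\ 2020 Improvement of the target sensitivity in DECIGO by optimizing its parameters for quantum noise including the effect of diffraction loss, arXiv:2012.11859
\bibitem{Wong} Wong I C F, Pang P T H, Wils M, Cireddu F, Del Pozzo W and Li T G F 2024 Potential impact of noise correlation in next-generation gravitational wave detectors, arXiv:2407.08728
\bibitem{Saulson} Saulson P R 1990 {\it Phys. Rev.} D {\bf 42} 2437
\bibitem{Kimble} Kimble H J, Levin Y, Matsko A B, Thorne K S and Vyatchanin S P 2001 {\it Phys. Rev.} D {\bf 65} 022002
\bibitem{Prince} Prince T A, Tinto M, Larson S L and Armstrong J W 2002 {\it Phys. Rev.} D {\bf 66} 122002
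\bibitem{Santalo} Santal\'o L A 1976 {\it Integral Geometry and Geometric Probability} (Reading, MA: Addison-Wesley)
\bibitem{Barthe} Barthe F 1998 On a reverse form of the Brascamp--Lieb inequality {\it Invent. Math.} {\bf 134} 335
\bibitem{Schmuck} Schmuckenschl\"ager M 1999 An extremal property of the regular simplex {\it Convex Geometric Analysis} (Cambridge: Cambridge University Press) p 199
\bibitem{John} John F 1948 Extremum problems with inequalities as subsidiary conditions {\it Studies and Essays Presented to R. Courant on his 60th Birthday} (New York: Interscience) p 187
\bibitem{BK} Braginsky V B and Khalili F Ya 1992 {\it Quantum Measurement} (Cambridge: Cambridge University Press)
\end{thebibliography}

\end{document}
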